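\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\vb}{\mathbf{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of rigidity for Fano Bott manifolds]{A short proof of cohomological rigidity for Fano Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R19; Secondary 14M25, 14J45, 57S12.}
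\keywords{Cohomological rigidity, Fano Bott manifold, signed rooted forest, Jacobian determinant}

\begin{abstract}
In the present paper, we give a short proof of the classification of Fano Bott manifolds due to Higashitani and Kurimoto.
It says that the following conditions on two such manifolds are equivalent:
\begin{itemize}
\item[(1)] their matrices are related by three explicit operations;
\item[(2)] they are diffeomorphic;
\item[(3)] they have isomorphic graded integral cohomology rings.
\end{itemize}
We factor the Jacobian determinant of the relations of the cohomology ring and use the factors as coordinates on the second cohomology.
Modulo $\ZZ$, doubling a coordinate gives the coordinate of its parent in the rooted forest of the manifold.
The classification is read off from this identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomological rigidity problem}

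By a \textit{toric manifold} we mean a smooth compact toric variety, and $H^*(X)$ always stands for cohomology with coefficients in $\ZZ$.
The fan of a toric manifold determines it as a variety, but different fans may give the same smooth manifold.
This led to the following question.

\begin{problem}[{cf. \cite{MS08}}]\label{prob}
Does the graded ring $H^*(X)$ determine a toric manifold $X$ up to diffeomorphism?
\end{problem}

Fu, Gong, Ivanov and Li \cite{FGIL} recently gave counterexamples in every complex dimension $d \geq 4$.
A family of toric manifolds within which the answer is positive is called \textit{cohomologically rigid}.

\subsection{Known results on Bott manifolds}

A \textit{$d$-stage Bott manifold} is obtained from a point by taking, $d$ times in succession, the projectivization of a sum of two line bundles.
It is \textit{Fano} when its anticanonical bundle is ample.
The cohomology ring of a Bott manifold has the form $\ZZ[x_1,\ldots,x_d]/(x_i(x_i-\alpha_i) : 1 \leq i \leq d)$, where $\alpha_i$ is a linear form in $x_1,\ldots,x_{i-1}$.
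Two general results on these rings are relevant here. The first is due to Choi, Masuda and Murai, and the second to Choi, Hwang and Jang.

\begin{thm}[{\cite[Proposition 4.1]{CMM}}]\label{thm:CMM}
A graded isomorphism between the rational cohomology rings of two Bott manifolds matches their classes $2x_i-\alpha_i$, up to order and nonzero scalars.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{CHJ}}]\label{thm:CHJ}
Every graded isomorphism between the integral cohomology rings of two Bott manifolds comes from a diffeomorphism.
\end{thm}

Neither theorem is used below.
We also mention that Higashitani and Tu \cite{HT} proved rigidity for Fano generalized Bott manifolds whose fibers all have dimension at least two.

\subsection{Main Result}

A Fano Bott manifold $X$ is encoded by an upper triangular matrix $A(X)$, or equivalently by a signed rooted forest $T_X$ (see Section~\ref{sec:pre}).
Our purpose is to give a simpler proof of the following theorem of Higashitani and Kurimoto.

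\begin{thm}[{\cite[Theorem 1.8]{HK}}]\label{thm:main}
For Fano Bott manifolds $X$ and $X'$, the following are equivalent:
\begin{itemize}
\item[(1)] the matrices $A(X)$ and $A(X')$ are Fano Bott equivalent (Definition~\ref{def:op});
\item[(2)] there is a diffeomorphism between $X$ and $X'$;
\item[(3)] there is a graded ring isomorphism between $H^*(X)$ and $H^*(X')$.
\end{itemize}
\end{thm}

The difficult implication is (3) $\Rightarrow$ (1).
The proof in \cite{HK} determines all linear forms with vanishing square, recovers the forest by cutting off leaves inductively, and reduces the comparison of signs to special trees called brooms.
The brooms are then distinguished by means of the classification of real Bott manifolds and the cut-rank of \cite{CMO}.
Theorem~\ref{thm:CHJ} gives a second proof of (3) $\Rightarrow$ (2), which rests on Ishida's realization theorems, but it does not address (1).

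Our proof of (3) $\Rightarrow$ (1) replaces all of this by two observations.
\begin{itemize}
\item The Jacobian determinant of the defining relations of $H^*(X)$ is a product $y_1 \cdots y_d$ of linear forms.
By unique factorization, the ring determines the $y_i$ up to order and scalars.
\item Let $g_i : H^2(X) \to \QQ/\ZZ$ take the coefficient of $y_i$.
Then $2g_i=g_k$ if $k$ is the parent of $i$, and $2g_i=0$ if $i$ is a root.
\end{itemize}
The second observation recovers the whole forest at once.
It also explains why the signs next to the roots are invisible in cohomology: the roots are exactly the vertices with $g_i=-g_i$.

The first observation is a quick proof of Theorem~\ref{thm:CMM}, and the idea of working with the $y_i$ comes from \cite{CMM}.
The forests, their relation to the three operations, and the sign change behind (1) $\Rightarrow$ (2) are due to \cite{HK}; we reprove what we need of them.
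The only results quoted without proof are the standard facts on toric manifolds in Section~\ref{sec:pre}.

\subsection{Structure of the paper}
In Section~\ref{sec:pre}, we fix the notation.
In Section~\ref{sec:jac}, we compute the Jacobian determinant and normalize a given isomorphism (Lemma~\ref{lem:normal}).
In Section~\ref{sec:forest}, we recover the forest and its signs (Proposition~\ref{prop:key}).
In Section~\ref{sec:op}, we translate the matrix operations into operations on forests (Proposition~\ref{prop:op}).
Section~\ref{sec:proof} contains the construction of the diffeomorphisms and the proof of Theorem~\ref{thm:main}.

\bigskip

\section{Preliminaries}\label{sec:pre}

In this section, we recall the fan, the cohomology ring and the quotient description of a Bott manifold.
A general reference is \cite[Section 7.8]{BP}. We write $[d]=\{1,\ldots,d\}$.

\subsection{Fans, matrices and signed rooted forests}\label{sec:fan}

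The fan of a $d$-stage Bott manifold $X$ has $2d$ primitive ray generators $\vb_1^\pm,\ldots,\vb_d^\pm \in \ZZ^d$.
A set of them spans a cone exactly when it contains no pair $\{\vb_i^+,\vb_i^-\}$.
In particular, $\vb_1^+,\ldots,\vb_d^+$ is a basis of $\ZZ^d$, and we define the matrix $A(X)=(A^i_j)$, with row index $i$, by
\begin{equation}\label{eq:A}
\vb_i^+ + \vb_i^- = \sum_{j=1}^d A^i_j \vb_j^+.
\end{equation}
For a suitable numbering of the pairs, $A(X)$ is strictly upper triangular, and every strictly upper triangular integer matrix occurs.
For such fans, Batyrev's criterion reads as follows.

\begin{prop}[{\cite[Proposition 2.3.6]{Bat}}]\label{prop:Fano}
A Bott manifold is Fano if and only if each $\vb_i^+ + \vb_i^-$ is either ${\bf 0}$ or a primitive ray generator.
\end{prop}

Hence, setting $\vb_{d+1}^\pm={\bf 0}$, a Fano Bott manifold $X$ has relations
\begin{equation}\label{eq:rel}
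\vb_i^+ + \vb_i^- = \vb_{\varphi(i)}^{\sigma(i)} \quad (i \in [d])
\end{equation}
with $\sigma(i) \in \{\pm\}$. The triangular form of $A(X)$ means that
\begin{equation}\label{eq:order}
i < \varphi(i) \leq d+1 \quad (i \in [d]).
\end{equation}

\begin{defi}[{Signed rooted forest, \cite[Definition 4.1]{HK}}]
The forest $T_X$ has the vertex set $[d]$. Its \textit{roots} are the vertices $i$ with $\varphi(i)=d+1$.
Any other vertex $i$ is joined to its \textit{parent} $\varphi(i)$ by an edge of sign $\sigma(i)$.
For $k \in [d]$, let $C_k=\varphi^{-1}(k)$ be the set of \textit{children} of $k$, and let $C_k^\pm=\{i \in C_k : \sigma(i)=\pm\}$.
We call $k$ a \textit{leaf} if $C_k=\emptyset$.
\end{defi}

Both \eqref{eq:A} and \eqref{eq:rel} determine the vectors $\vb_i^-$ in terms of the basis $\vb_1^+,\ldots,\vb_d^+$.
Thus $A(X)$ and $T_X$ determine each other and $X$.
Solving \eqref{eq:rel} for $\vb_d^-,\ldots,\vb_1^-$ in turn shows that every signed rooted forest with \eqref{eq:order} comes from a Fano Bott manifold.

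\subsection{Cohomology rings and quotient construction}

Let $\Lambda \subset \ZZ^{2d}$ be the lattice of linear relations among the $\vb_i^\pm$.
Let $x_i^\pm \in \Lambda^*=\Hom(\Lambda,\ZZ)$ assign to a relation its coefficient of $\vb_i^\pm$.
By \eqref{eq:A}, the elements $x_1^-,\ldots,x_d^-$ form a basis of $\Lambda^*$ and $x_j^+=x_j^- -\sum_{i<j}A^i_jx_i^-$.
The next two facts are usually stated in this basis.

\begin{prop}\label{prop:std}
Let $X$ be a $d$-stage Bott manifold.
\begin{itemize}
\item[(1)] {\rm (\cite[Theorem 5.3.1]{BP})} We have $H^2(X)=\Lambda^*$ and $H^*(X)=\Sym(\Lambda^*)/\calI$, where $\calI$ is generated by $f_i=x_i^+x_i^-$ for $i \in [d]$.
\item[(2)] {\rm (\cite[Proposition 3.1]{CR}; see also \cite[Section 2]{CMM})}
Let the torus $\Hom(\Lambda^*,S^1)$ act on $(S^3)^d$, with weights $x_i^+$ and $x_i^-$ on the $i$-th factor $S^3 \subset \CC^2$.
This action is free and its quotient is diffeomorphic to $X$.
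\end{itemize}
\end{prop}

From now on, $X$ and $X'$ are Fano Bott manifolds, objects attached to $X'$ carry a prime, and ring isomorphisms are graded.

\bigskip

\section{Cohomology rings and their Jacobian determinants}\label{sec:jac}

In this section, we write $H^*(X)$ in generators adapted to $T_X$ and single out $d$ linear forms which every isomorphism has to respect.

\subsection{Generators adapted to the forest}

Regard the $i$-th relation of \eqref{eq:rel} as an element $r_i \in \Lambda$, with coefficient $1$ at $\vb_i^\pm$.
The matrix $(x_j^-(r_i))$ is unitriangular by \eqref{eq:order}, so $r_1,\ldots,r_d$ is a basis of $\Lambda$.
Let $t_1,\ldots,t_d$ be the dual basis, as in \cite[Section 2.3]{HT}. Evaluating on the $r_j$ gives
\begin{equation}\label{eq:x}
x_i^\pm = t_i-\sum_{j \in C_i^\pm}t_j.
\end{equation}
Since $C_i^+$ and $C_i^-$ are disjoint, the only square monomial in $f_i=x_i^+x_i^-$ is $t_i^2$, with coefficient $1$.
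Therefore $f_1,\ldots,f_d$ is a $\ZZ$-basis of the quadratic forms in $\calI \subset \ZZ[t_1,\ldots,t_d]$, and every such form $q$ satisfies
\begin{equation}\label{eq:square}
q=\sum_{i=1}^d (\text{the coefficient of $t_i^2$ in $q$}) \cdot f_i.
\end{equation}
We set
\begin{equation}\label{eq:y}
y_i=x_i^+ + x_i^-=2t_i-\sum_{j \in C_i}t_j \quad\text{and}\quad
z_i=\begin{cases} y_i/2=t_i &\text{if $i$ is a leaf}, \\ y_i &\text{otherwise}. \end{cases}
\end{equation}
The $y_i$ form a basis of $H^2(X) \otimes \QQ$, and each $z_i$ is a primitive linear form.

\subsection{Jacobian determinants}

Let $F:H^*(X) \to H^*(X')$ be a ring isomorphism. Comparing the ranks of $H^2$ gives $d=d'$.
The restriction of $F$ to $H^2$ extends to an isomorphism $\ZZ[t_1,\ldots,t_d] \to \ZZ[t_1',\ldots,t_d']$ taking $\calI$ onto $\calI'$, which we also denote by $F$.

\begin{lem}\label{lem:jac}
There is a unique permutation $\pi$ of $[d]$ with $F(z_i)=\pm z'_{\pi(i)}$ for all $i$.
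Moreover, $T_X$ and $T_{X'}$ have the same number of leaves.
\end{lem}
\begin{proof}
The polynomial $f_i$ involves only $t_1,\ldots,t_i$, and $\partial f_i/\partial t_i=y_i$. Hence
$$J:=\det\left(\frac{\partial f_i}{\partial t_j}\right)=y_1 \cdots y_d=2^m z_1 \cdots z_d \quad\text{in } \ZZ[t_1,\ldots,t_d],$$
where $m$ is the number of leaves.
Write $F(t_i)=\sum_j P_{ij}t_j'$ and $F(f_i)=\sum_j Q_{ij}f_j'$, so that $P,Q \in \mathrm{GL}_d(\ZZ)$.
Differentiating the second equation by the chain rule gives $F(J)\det P=J'\det Q$, that is, $F(J)=\pm J'$.
Since $2$ and the primitive linear forms are prime, both assertions follow from unique factorization in $\ZZ[t_1',\ldots,t_d']$.
\end{proof}

The permutation $\pi$ need not respect leaves.
We correct this by an automorphism which already appears in the proof of \cite[Lemma 3.3]{HK}.

\begin{lem}\label{lem:normal}
If $H^*(X) \cong H^*(X')$, then there are an isomorphism $F$, a permutation $\pi$ of $[d]$ and signs $\epsilon_i \in \{\pm 1\}$ such that
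\begin{equation}\label{eq:normal}
F(y_i)=\epsilon_i y'_{\pi(i)} \quad (i \in [d]).
\end{equation}
\end{lem}
\begin{proof}
Choose $F$ whose permutation $\pi$ sends as few non-leaves to leaves as possible.
If it sends none, then $\pi$ matches the leaves of the two forests, because their numbers agree, and \eqref{eq:normal} follows from Lemma~\ref{lem:jac}.

Suppose that $k$ is not a leaf but $\pi(k)$ is. Then $F(y_k^2)=(t'_{\pi(k)})^2 \in \calI'$, so $y_k^2 \in \calI$. By \eqref{eq:square},
$$\sum_{j \in C_k}f_j=y_k^2-4f_k=\Bigl(\sum_{j \in C_k^+}t_j-\sum_{j \in C_k^-}t_j\Bigr)^2.$$
Two distinct children $j,h$ of $k$ would give a monomial $t_jt_h$ on the right only.
A child $h$ of a child $j$ of $k$ would give a monomial $t_jt_h$ on the left only.
Hence $C_k=\{j\}$ for a leaf $j$.

Now the only $z_i$ and $f_i$ which involve $t_j$ are
$$z_j=t_j, \quad z_k=2t_k-t_j, \quad f_j=t_j^2, \quad f_k=t_k(t_k-t_j).$$
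Let $\theta$ be the involution which sends $t_j$ to $2t_k-t_j$ and fixes the other variables.
Since $\theta(f_j)=f_j+4f_k$ and $\theta(f_k)=-f_k$, it induces an automorphism of $H^*(X)$.
It exchanges $z_j$ and $z_k$, so the permutation of $F \circ \theta$ is $\pi \circ (j\;k)$.
From $z_j \equiv z_k \pmod 2$ we get $z'_{\pi(j)} \equiv t'_{\pi(k)} \pmod 2$, and so $\pi(j)$ is not a leaf.
Thus $\pi \circ (j\;k)$ sends fewer non-leaves to leaves than $\pi$ does, a contradiction.
\end{proof}

\begin{rem}
The covariance of the Jacobian determinant of $d$ forms in $d$ variables is classical.
Applied over $\QQ$ to the relations $x_i(x_i-\alpha_i)$ of an arbitrary Bott manifold, whose Jacobian determinant is $\prod_i(2x_i-\alpha_i)$, it proves Theorem~\ref{thm:CMM}.
\end{rem}

\bigskip

\section{Recovering signed rooted forests from cohomology rings}\label{sec:forest}

In this section, we read off the forest from the position of the lattice $H^2(X)$ relative to the rational basis $y_1,\ldots,y_d$.
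For $i \in [d]$, define a homomorphism
$$g_i : H^2(X) \to \QQ/\ZZ, \qquad c_1y_1+\cdots+c_dy_d \mapsto c_i \bmod \ZZ,$$
and let $g_{d+1}=0$.

\begin{lem}\label{lem:g}
We have
\begin{itemize}
\item[(1)] $2g_i=g_{\varphi(i)}$ for $i \in [d]$;
\item[(2)] $g_i \neq \pm g_j$ for $1 \leq i<j \leq d+1$.
\end{itemize}
In particular, a vertex $i$ is a root if and only if $g_i=-g_i$.
\end{lem}
\begin{proof}
(1) By \eqref{eq:y}, the coefficient of $t_i$ in $\sum_j c_jy_j$ is $2c_i-c_{\varphi(i)}$, where $c_{d+1}=0$. For a class in $H^2(X)$, this is an integer.

\noindent
(2) By \eqref{eq:y} and \eqref{eq:order}, we have $t_i \in \frac{1}{2}y_i+\sum_{h<i}\QQ y_h$. Thus $g_i(t_i)=\frac12$, while $g_j(t_i)=0$.
\end{proof}

Relations of the form (1) are familiar from the presentation of abelian $p$-groups by trees \cite{CH}.
Here they give the following proposition, which is the heart of the proof.

\begin{prop}\label{prop:key}
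Let $F:H^*(X) \to H^*(X')$ be an isomorphism satisfying \eqref{eq:normal}.
Then $\pi:T_X \to T_{X'}$ is an isomorphism of rooted forests, and for every vertex $k$ which is not a root we have
\begin{equation}\label{eq:part}
\{\pi(C_k^+),\pi(C_k^-)\}=\{C'^{+}_{\pi(k)},C'^{-}_{\pi(k)}\}.
\end{equation}
\end{prop}
\begin{proof}
\noindent
{\bf (The first step)}: Put $\pi(d+1)=d+1$ and $\epsilon_{d+1}=1$. By \eqref{eq:normal}, we have $g'_{\pi(i)}=\epsilon_i\, g_i \circ F^{-1}$ for all $i \in [d+1]$.
For $i \in [d]$ and $k=\varphi(i)$, doubling this equation gives
$$g'_{\varphi'(\pi(i))}=\epsilon_i\, g_k \circ F^{-1}=\epsilon_i\epsilon_k\, g'_{\pi(k)}.$$
Hence $\varphi'(\pi(i))=\pi(\varphi(i))$ by Lemma~\ref{lem:g} (2), so $\pi$ is an isomorphism of rooted forests.
The equation now reads $g'_{\pi(k)}=\epsilon_i\epsilon_k\, g'_{\pi(k)}$.
By the last assertion of Lemma~\ref{lem:g}, we get $\epsilon_i=\epsilon_k$ whenever $i$ is a child of a non-root $k$.

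\noindent
{\bf (The second step)}: We show by induction on $k$ that $F(t_k)=\epsilon_kt'_{\pi(k)}$ for every non-root $k$.
Each child $i$ of $k$ is a non-root with $i<k$ and $\epsilon_i=\epsilon_k$. Thus \eqref{eq:y} gives
$$2F(t_k)=F(y_k)+\sum_{i \in C_k}F(t_i)=\epsilon_k\Bigl(y'_{\pi(k)}+\sum_{i \in C_k}t'_{\pi(i)}\Bigr)=2\epsilon_kt'_{\pi(k)}.$$

\noindent
{\bf (The third step)}: For a non-root $k$, it follows that
$$F(f_k)=\Bigl(t'_{\pi(k)}-\sum_{j \in \pi(C_k^+)}t'_j\Bigr)\Bigl(t'_{\pi(k)}-\sum_{j \in \pi(C_k^-)}t'_j\Bigr).$$
This form lies in $\calI'$, and its only square monomial is $(t'_{\pi(k)})^2$.
So it equals $f'_{\pi(k)}$ by \eqref{eq:square}. Comparing the linear factors yields \eqref{eq:part}.
\end{proof}

\bigskip

\section{Three operations on matrices and on forests}\label{sec:op}

In this section, we recall Fano Bott equivalence and express it in terms of forests.
Let $A^i$ be the $i$-th row of a matrix $A$, and let $\eb^j$ be the $j$-th unit row vector.

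\begin{defi}[{Fano Bott equivalence, \cite[Definitions 5.1 and 5.2]{HK}}]\label{def:op}
Consider the following operations on a matrix $A \in \ZZ^{d \times d}$.

\smallskip\noindent
{\bf (Op$1$)}: For a permutation $\pi$ of $[d]$, move each entry $A^i_j$ to the position $(\pi(i),\pi(j))$.

\smallskip\noindent
{\bf (Op$2^\pm$)}: For $k \in [d]$, replace $A^i_k$ by $-A^i_k$ and $A^i_j$ by $A^i_j+A^i_kA^k_j$, simultaneously for all $i$ and all $j \neq k$.

\smallskip\noindent
{\bf (Op$3^\pm$)}: For $k,\ell \in [d]$ with $A^\ell={\bf 0}$ and $A^k=\pm\eb^\ell$, replace $A^k_\ell$ by $-A^k_\ell$, and replace $A^i_\ell$ by $A^i_kA^i_\ell$ for each $i$ with $A^i_k \neq 0$.

\smallskip\noindent
The matrices $A(X)$ and $A(X')$ are \textit{Fano Bott equivalent} if a sequence of these operations leads from one to the other.
\end{defi}

Since (Op$1$) may destroy the triangular form, we now allow any numbering of the pairs $\{\vb_i^+,\vb_i^-\}$.
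The matrix and the forest are still defined by \eqref{eq:A} and \eqref{eq:rel}, and each still determines the other and the manifold.

\begin{prop}[{cf. \cite[Remark 4.4 and Proposition 5.7]{HK}}]\label{prop:op}
Each operation takes $A=A(X)$ to the matrix of a signed rooted forest, which is obtained from $T_X$ as follows.
\begin{itemize}
\item[(1)] {\rm (Op$1$)} renumbers the vertices by $\pi$.
\item[(2)] {\rm (Op$2^\pm$)} reverses the signs of all edges between $k$ and its children.
\item[(3)] {\rm (Op$3^\pm$)} is defined exactly when $\ell$ is a root and $k \in C_\ell$, and it reverses the sign of the edge $\{k,\ell\}$.
\end{itemize}
The first two operations do not change the manifold.
\end{prop}
\begin{proof}
(1) This is a renumbering of the pairs of rays of the same fan.

\noindent
(2) Keep the fan and exchange the names of $\vb_k^+$ and $\vb_k^-$. By \eqref{eq:rel}, this exchanges $C_k^+$ and $C_k^-$.
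The new matrix is found by substituting $\vb_k^+=-\vb_k^-+\sum_{j \neq k}A^k_j\vb_j^+$ into the right-hand side of \eqref{eq:A}, and this is (Op$2^\pm$).

\noindent
(3) By \eqref{eq:A} and \eqref{eq:rel}, the row $A^i$ is ${\bf 0}$ if $i$ is a root.
Otherwise it is $\eb^{\varphi(i)}$ if $\sigma(i)=+$, and $-\eb^{\varphi(i)}+A^{\varphi(i)}$ if $\sigma(i)=-$.
In other words, walk from $i$ towards its root and stop after the first positive edge or at the root, whichever comes first.
Then $A^i_j$ is the sign $\pm1$ of the edge by which the walk enters $j$, and is $0$ if the walk does not enter $j$.

This shows that the hypothesis of (Op$3^\pm$) holds exactly when $\ell$ is a root and $k \in C_\ell$.
The walk from $i$ then uses the edge $\{k,\ell\}$ if and only if $i=k$ or $A^i_k=-1$, and in that case it ends at $\ell$ whatever the sign of this edge is.
So reversing this sign negates $A^i_\ell$ for these $i$ and changes no other entry. This is (Op$3^\pm$).
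\end{proof}

\bigskip

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, we realize the third operation by a diffeomorphism and finish the proof.
The next lemma is an explicit form of the sign change in \cite[Section 6]{HK}, where the diffeomorphism is obtained from \cite[Lemma 2.3]{HKM}.

\begin{lem}\label{lem:diffeo}
Suppose that $T_{X'}$ is obtained from $T_X$ by reversing the sign of the edge between a root $\ell$ and its child $k$. Then $X$ and $X'$ are diffeomorphic.
\end{lem}
\begin{proof}
We may assume \eqref{eq:order} and, by symmetry, that $\sigma(k)=+$ and $\sigma'(k)=-$.
Let $D$ consist of $k$ and all its descendants. Define an isomorphism of lattices $G:H^2(X) \to H^2(X')$ by
$$G(t_i)=-t_i' \;\;(i \in D), \qquad G(t_\ell)=t'_\ell-t'_k, \qquad G(t_i)=t_i' \;\;(i \notin D \cup \{\ell\}).$$
Then $G(x_i^\pm)=-x'^{\pm}_i$ for $i \in D$, and $G(x_i^\pm)=x'^{\pm}_i$ for $i \notin D$.
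For $i \neq \ell$, this is immediate from \eqref{eq:x}, since $\ell$ is not a child of any vertex. For $i=\ell$, we have
$$G(x_\ell^+)=t'_\ell-\sum_{j \in C_\ell^+ \setminus \{k\}}t'_j=x'^{+}_\ell \quad\text{and}\quad
G(x_\ell^-)=t'_\ell-\sum_{j \in C_\ell^- \cup \{k\}}t'_j=x'^{-}_\ell.$$
Let $c$ be the involution of $(S^3)^d$ given by complex conjugation on the factors indexed by $D$.
For the actions in Proposition~\ref{prop:std} (2), we obtain $c(\kappa \cdot w)=(\kappa \circ G) \cdot c(w)$ for all $\kappa \in \Hom(H^2(X'),S^1)$ and $w \in (S^3)^d$.
Hence $c$ descends to a diffeomorphism $X' \to X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1) $\Rightarrow$ (2) follows from Proposition~\ref{prop:op} and Lemma~\ref{lem:diffeo}, and (2) $\Rightarrow$ (3) is clear.

Assume (3). Lemma~\ref{lem:normal} and Proposition~\ref{prop:key} give an isomorphism $\pi:T_X \to T_{X'}$ of rooted forests.
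By \eqref{eq:part}, on the edges between a non-root $k$ and its children, $\pi$ either preserves all signs or reverses all signs.
Apply (Op$2^\pm$) at each $k$ where it reverses them.
Next, apply (Op$3^\pm$) to each edge at a root whose sign is not preserved by $\pi$.
Now $\pi$ preserves every sign, so by Proposition~\ref{prop:op}, applying (Op$1$) with $\pi$ produces $A(X')$.
This proves (1). Note that every matrix in this sequence is upper triangular.
\end{proof}

\begin{rem}
The same argument reproves the theorem of Cho, Lee, Masuda and Park \cite{CLMP} that $X$ and $X'$ are isomorphic as varieties if some isomorphism $F$ preserves the first Chern class.
Indeed, $c_1(X)=\sum_i y_i$, so the coefficient of $z_i$ in $c_1(X)$ is $2$ for a leaf and $1$ otherwise.
Lemma~\ref{lem:jac} then gives \eqref{eq:normal} with all $\epsilon_i=1$.
The second and third steps of Proposition~\ref{prop:key} therefore apply to the roots as well, and (Op$3^\pm$) is not needed.
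\end{rem}

\begin{ex}
Consider the tree with root $4$ and with $C_4=\{3\}$ and $C_3=\{1,2\}$. For any choice of signs,
$$J=4t_1t_2(2t_3-t_1-t_2)(2t_4-t_3), \qquad 2g_1=2g_2=g_3, \quad 2g_3=g_4, \quad 2g_4=0.$$
The relation $f_3$ is $(t_3-t_1-t_2)t_3$ if $\sigma(1)=\sigma(2)$, and $(t_3-t_1)(t_3-t_2)$ otherwise.
Since $3$ is not a root, Lemma~\ref{lem:normal} and Proposition~\ref{prop:key} show that the two cohomology rings are not isomorphic.

If the vertex $4$ is deleted, then $3$ becomes a root and $g_3=-g_3$.
The substitution $(t_1,t_2,t_3) \mapsto (t_1,-t_2,t_3-t_2)$ of Lemma~\ref{lem:diffeo} takes the first relation to the second, and the two $3$-stage manifolds are diffeomorphic.
\end{ex}

\end{document}
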